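\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A quasi-polynomial algorithm for linear complementarity problems with qualitative P-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear complementarity problem $\LCP(q,M)$ asks for $z\ge 0$ with $q+Mz\ge 0$ and $z^\top(q+Mz)=0$. It has exactly one solution for every $q$ precisely when $M$ is a P-matrix, and the complexity of finding this solution has been open for decades. We treat all matrices that are P-matrices because of the signs of their entries alone. For these we give a deterministic algorithm with running time $\ell^{O(\log n)}$, where $n$ is the order of $M$ and $\ell$ is the input length. The running time is polynomial if the digraph of $M$ is strongly 2-connected, or if its bipartite graph is planar. Nothing is assumed about the magnitudes of the entries. The method also applies to nonlinear maps given by an oracle: the fixed point of a Lipschitz self-map of the cube with no positive feedback cycle can be computed to exponential precision in quasi-polynomial time. The main step turns a sign-counting proof of uniqueness, based on Euler's formula, into a source of cutting planes for a linear relaxation.
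\end{abstract}

\section{Introduction}\label{sec:intro}

For $M\in\R^{n\times n}$ and $q\in\R^n$, the linear complementarity problem $\LCP(q,M)$ is to
\[
\text{find } z\in\R^n \text{ with }\quad z\ge 0,\quad q+Mz\ge 0,\quad z^\top(q+Mz)=0.
\]
Adler and Verma \cite{av} reduce the problems that Lemke's algorithm places in PPAD directly to bimatrix games. They also observe that every such matrix class containing the strictly copositive matrices is PPAD-complete. This classification leaves open the class $\PP$ of matrices with positive principal minors, for which the solution is always unique \cite{cps}.

The problem for $\PP$ lies in the subclass UEOPL of PPAD \cite{fgms}, but neither a polynomial algorithm nor a hardness result is known. Interior point methods run in time polynomial in the input length and in the \emph{handicap} $\kappa$ of $M$ \cite{kmny}. The dependence has recently been improved to $\sqrt{1+\kappa}$ \cite{mvv}, and $\kappa$ may be replaced by its best value under row scaling \cite{nv}. Even that value can be exponentially large. Tridiagonal and Hessenberg P-matrices are tractable \cite{gs}. So are the instances that come from stochastic games, since fixed points of $\ell_\infty$-contractions can now be found in polynomial time by an algorithm of OpenAI (see \cite{f}). The same is true of $\ell_1$-contractions \cite{l1}.

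There is another classical reason for uniqueness, which involves neither convexity nor contraction. Call $M$ a \emph{qualitative P-matrix}, and write $M\in\SP$, if every matrix with the same sign pattern as $M$ is in $\PP$. This happens exactly when the diagonal of $M$ is positive and all its feedback cycles are negative. The condition goes back to qualitative economics \cite{bmq}. In biology it appears as Thomas' rule that multiple steady states require positive feedback \cite{s}. Recognizing it is the even directed cycle problem, which was solved in \cite{rst,mc}.

Our main result is that the corresponding complementarity problems can be solved quickly.

\begin{theorem}\label{thm:main}
Let $M\in\SP$ and $q$ be rational, of order $n$ and total encoding length $\ell$.
\begin{description}
\item[(i)] $\LCP(q,M)$ can be solved exactly and deterministically in time $\ell^{O(\log n)}$.
\item[(ii)] It can be solved in time polynomial in $\ell$ if each irreducible diagonal block of $M$ has a strongly 2-connected digraph or a planar bipartite graph.
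\end{description}
\end{theorem}

We prove more. The same bounds hold for piecewise affine equations that have such a sign pattern and are given only by an oracle (Theorem~\ref{thm:general}), and for Brouwer fixed points of Lipschitz maps without positive feedback (Corollary~\ref{cor:brouwer}).

To our knowledge no polynomial or quasi-polynomial bound was known for $\SP$, even for planar patterns. The closest work on sign patterns is by Kakimura \cite{k}, who treats problems in which the signs of $M$ and $q$ determine the signs of the solutions. Here $q$ is arbitrary, and each of the $2^n$ complementary bases is the answer for some $q$. We do not settle the problem for all of $\PP$.

The idea is as follows. Compare a trial point with the unknown solution, coordinate by coordinate. Since there is no positive cycle, in some equation all the differences push in the same direction. For planar patterns this can be proved by counting sign changes with Euler's formula. A counting proof also applies to the points of a linear relaxation. From it we obtain one equation and one trial point such that the relaxation provably gives weight both to ``all differences push up'' and to ``all differences push down''. A single evaluation of that equation excludes one of the two.

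Several ingredients are borrowed. The count is a relative of the one in Cauchy's rigidity theorem. Converting a low-degree proof of uniqueness into an algorithm is a familiar principle for convex hierarchies \cite{bs}. Queries that are informative whatever the answer are used for contractions in \cite{cly}, and our use of the ellipsoid method follows \cite{pr}. Exponential weights on each coordinate, driven by intervals of which at least one contains the corresponding coordinate of the solution, are used in \cite{l1}; see also \cite{f}.

Sections \ref{sec:signs}--\ref{sec:pseudo} review sign patterns, braces and the relaxation. Our results are developed in Sections \ref{sec:cert}--\ref{sec:reduce}. Section~\ref{sec:cert} constructs the counting proofs, Section~\ref{sec:cut} derives cuts from them, and Section~\ref{sec:core} gives the polynomial algorithm. Section~\ref{sec:reduce} reduces an arbitrary pattern to this case by a recursion of logarithmic depth. Section~\ref{sec:ext} treats Lipschitz maps, and Section~\ref{sec:remarks} contains concluding remarks.

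Throughout, $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ is the maximum norm. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The principal submatrix of $A$ on $I$ is $A_I$, and the empty determinant is $1$. The indicator of a statement is $\one[\cdot]$.

\section{Sign patterns and monotone equations}\label{sec:signs}

A \emph{pattern} is a matrix $S\in\{0,\pm1\}^{n\times n}$ with $S_{ii}=1$. Put $N(i)=\{j: S_{ij}\neq0\}$. The signed digraph $D(S)$ has an arc $j\to i$ of sign $-S_{ij}$ for each $j\in N(i)\setminus\{i\}$. Paths and cycles are simple, and their sign is the product of the signs of their arcs. The pattern is \emph{irreducible} if $D(S)$ is strongly connected.

In the expansion of a principal minor, a cycle contributes a factor whose sign is opposite to its own. Hence $S\in\SP$ if and only if $D(S)$ has no positive cycle. In that case all terms of all principal minors are nonnegative.

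\begin{lemma}\label{lem:signs}
Let $S$ be an irreducible pattern. Call row $i$ \emph{unanimous} for $\sigma\in\{\pm1\}^n$ if the numbers $S_{ij}\sigma_j$, $j\in N(i)$, are all equal.
\begin{description}
\item[(i)] For each $o\in[n]$ one can find $v\in\{\pm1\}^n$ for which no row other than $o$ is unanimous.
\item[(ii)] $S\in\SP$ if and only if every $\sigma$ has a unanimous row.
\item[(iii)] If $S,S'\in\SP$ have the same zero entries, then $S'_{ij}=\tau_iS_{ij}\tau_j$ for some $\tau\in\{\pm1\}^n$.
\end{description}
\end{lemma}

\begin{proof}
Row $i$ fails to be unanimous exactly when some arc $j\to i$ has sign $\sigma_i\sigma_j$.

(i) Propagate signs from $o$ along a spanning out-tree.

(ii) If no row is unanimous, then following such arcs backwards yields a positive cycle. Conversely, given a positive cycle, propagate signs around it and then outwards from it.

(iii) Give the arc $j\to i$ the sign $S_{ij}S'_{ij}$. All cycles, and hence all closed walks, are then positive. Let $\tau_i$ be the common sign of the walks from a fixed root to $i$.
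\end{proof}

\noindent{\bf Definition.} A map $F:\R^n\to\R^n$ \emph{conforms} to $S$ if, for all $i$ and $j$, the function $F_i$ is strictly increasing in $x_i$, the function $S_{ij}F_i$ is nondecreasing in $x_j$, and $F_i$ does not depend on $x_j$ when $S_{ij}=0$. It conforms \emph{strictly} if, in addition, $S_{ij}F_i$ is strictly increasing in $x_j$ for all $j\in N(i)$.

\medskip
\noindent{\bf Definition.} A continuous map $F:\R^n\to\R^n$ is an \emph{$(L,B)$-map} if at each point it agrees with some affine map $x\mapsto Jx+b$ whose entries are integers with $|J_{ij}|\le2^L$ and $|b_i|\le2^B$. For such maps we put $\Delta=n!\,2^{nL}$.

\medskip
If $M$ and $q$ are integral and $M$ has sign pattern $S$, then
\begin{equation}\label{eq:lcpmap}
F(x)=Mx^+-x^-+q
\end{equation}
is an $(L,B)$-map conforming to $S$, with $L$ and $B$ at most the input length. If $F(x)=0$, then $z=x^+$ solves $\LCP(q,M)$.

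\begin{lemma}\label{lem:zero}
Let $F$ be an $(L,B)$-map conforming to $S\in\SP$.
\begin{description}
\item[(i)] $\|x'-x\|\le\Delta\|F(x')-F(x)\|$ for all $x,x'$.
\item[(ii)] For any $I\subseteq[n]$ and any values of the variables outside $I$, the equations $F_i=0$, $i\in I$, have exactly one solution.
\item[(iii)] The zero $x^*$ of $F$ satisfies $\|x^*\|\le2^B\Delta$, and its coordinates are rational with a common denominator at most $\Delta$.
\end{description}
\end{lemma}

\begin{proof}
(i) Changing one coordinate at a time gives $F(x')-F(x)=A(x'-x)$, where the columns of the \emph{secant matrix} $A$ are difference quotients. For a coordinate that does not change we use the column of $S$. Then $|A_{ij}|\le2^L$ and $A_{ii}\ge1$, and each nonzero $A_{ij}$ has sign $S_{ij}$. All terms of $\det A$ are nonnegative, so $\det A\ge1$. Cramer's rule gives the bound.

(ii) By (i), $F$ is injective with closed image. The image is open by invariance of domain, so $F$ is bijective. The same argument applies to each subsystem.

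(iii) The norm bound follows from (i) with $x=0$. The finitely many closed sets on which $F$ agrees with one affine map cover $\R^n$, and so do those among them that have interior points. Thus $Jx^*+b=0$ for an affine map that agrees with $F$ on an open set. By injectivity $J$ is nonsingular, and $|\det J|\le\Delta$.
\end{proof}

\section{Braces and Pfaffian orientations}\label{sec:braces}

The bipartite graph $G(S)$ has a vertex for each row and each column, and an edge of sign $S_{ij}$ for each nonzero entry. If $S$ is irreducible and $n\ge2$, then $G(S)$ is connected and each edge lies in a perfect matching. Such graphs are 2-connected \cite[3.2]{rst}. If $S\in\SP$, then $G(S)$ has a Pfaffian orientation \cite[1.1]{rst}.

A \emph{brace} is a bipartite graph in which every matching with at most two edges extends to a perfect matching. A connected bipartite graph with $n$ rows and $n$ columns is a brace if every nonempty set $X$ of rows has at least $\min(|X|+2,n)$ neighbors \cite[3.1]{rst}.

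\medskip
\noindent{\bf Definition.} An irreducible pattern $S\in\SP$ of order $n\ge2$ is \emph{basic} if $G(S)$ is planar or $D(S)$ is strongly 2-connected. The latter means that $D(S)$ remains strongly connected when any one vertex is deleted.

\medskip
In the second case $G(S)$ is a brace. Indeed, the neighbors of a set $X$ of rows are the columns indexed by $X$ and by the in-neighbors of $X$. If there were fewer than $\min(|X|+2,n)$ of them, then deleting at most one vertex would leave a vertex that cannot reach $X$.

Suppose that two graphs $G_1,G_2$ intersect exactly in a 4-cycle $C$, that each has a vertex outside $C$, and that $(G_1\cup G_2)-V(C)$ has a perfect matching. A graph obtained from $G_1\cup G_2$ by deleting some edges of $C$, possibly none, is a \emph{4-sum} of $G_1$ and $G_2$. We use two known theorems.

\begin{theorem}[Robertson, Seymour and Thomas \cite{rst}; McCuaig \cite{mc}]\label{thm:rst}
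A connected brace with a Pfaffian orientation is either the Heawood graph, which is 3-regular on 14 vertices, or is obtained from planar braces by repeated 4-sums. Such a construction can be found in polynomial time.
\end{theorem}

The first statement is \cite[1.3]{rst}. The construction is computed by the recognition algorithm in Section 9 of that paper.

\begin{theorem}[Kasteleyn \cite{ka}; see also \cite{ke}]\label{thm:kast}
The edges of a 2-connected plane bipartite graph with a perfect matching can be signed so that the product of the signs is $(-1)^{k+1}$ on every cycle of length $2k$ that bounds a face, or whose removal leaves a graph with a perfect matching.
\end{theorem}

\section{Pseudo-distributions}\label{sec:pseudo}

Let $c=(c_1,\dots,c_n)$ range over a product of finite sets. A \emph{pseudo-distribution} $\mu$ assigns a probability distribution to $(c_j)_{j\in I}$ for every $I$ with $|I|\le7$, in such a way that these distributions agree on common coordinates. This is the relaxation of Sherali and Adams \cite{sa}. The pseudo-distributions form a polytope whose description has size polynomial in $n$ and in the sizes of the sets. We write $\mu_j$ for the distribution of $c_j$.

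If $h$ is a sum of functions of at most seven coordinates each, we define $\E_\mu h$ term by term. The result does not depend on how $h$ is written. To see this, omit one value from each coordinate set and expand the terms in products of the remaining indicators $\one[c_j=a]$ over distinct $j$. These products are linearly independent.

Call $h$ \emph{narrow} if it is a sum of terms, each depending only on the coordinates in one bag of a fixed tree decomposition whose bags have at most seven elements.

\begin{lemma}\label{lem:narrow}
If $h$ is narrow and nonnegative, then $\E_\mu h\ge0$.
\end{lemma}

\begin{proof}
Sample the root bag from $\mu$, and then sample each further bag conditionally on its intersection with its parent. This gives a true distribution that agrees with $\mu$ on every bag.
\end{proof}

\section{Counting certificates for basic patterns}\label{sec:cert}

Consider a signed bipartite graph, with signs $S_{ij}$, and a sign vector $\sigma$ on its columns. Let $U_i(\sigma)$ be $1$ if row $i$ is unanimous and $0$ otherwise. Lemma~\ref{lem:signs}(ii) says that $\sum_iU_i\ge1$ for irreducible $S\in\SP$. We need a form of this inequality that pseudo-distributions obey.

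\medskip
\noindent{\bf Definition.} A \emph{certificate} consists of a graph $H_i$ of treewidth at most two on a set of columns, and a polynomial
\[
p_i(\sigma)=\gamma_i+\sum_{\{j,k\}\in E(H_i)}\gamma_{ijk}\,\sigma_j\sigma_k
\]
with coefficients in $\frac14\mathbb Z$, for each row $i$, such that
\begin{description}
\item[(C1)] $p_i\le U_i$ for every $i$;
\item[(C2)] $\sum_ip_i-1$ is a sum of nonnegative narrow functions.
\end{description}
Its \emph{weight} is the least integer $W$ with $|\gamma_i|+\sum|\gamma_{ijk}|\le W$ for all $i$.

\medskip
Negating a row preserves a certificate. So does negating column $j$, if we substitute $-\sigma_j$ for $\sigma_j$. We call these operations \emph{switchings}. Deleting edges also preserves a certificate, since it can only increase the functions $U_i$.

\begin{lemma}\label{lem:planar}
A plane graph signed as in Theorem~\ref{thm:kast} has a certificate in which $H_i$ joins the cyclically consecutive neighbors of row $i$.
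\end{lemma}

\begin{proof}
A \emph{corner} at row $i$ is a pair of cyclically consecutive edges $ij,ik$. It \emph{agrees} if $S_{ij}\sigma_j=S_{ik}\sigma_k$, and \emph{disagrees} otherwise. Put
\[
p_i=1-\tfrac12\,\#\{\text{disagreeing corners at } i\}.
\]
Disagreement has indicator $(1-S_{ij}S_{ik}\sigma_j\sigma_k)/2$, so $p_i$ has the required form. A row that is not unanimous has at least two disagreeing corners. This proves (C1).

A face $f$ of length $2k_f$ has $k_f$ corners at rows. Let $a_f$ of them agree. Multiply $S_{ij}\sigma_jS_{ik}\sigma_k$ over these $k_f$ corners. Each column of the face occurs twice, so the result is the product of the edge signs. Thus $(-1)^{k_f-a_f}=(-1)^{k_f+1}$, and $a_f$ is odd.

Let the graph have $n$ rows and $e$ edges. Then $\sum_fk_f=e$, and by Euler's formula there are $e-2n+2$ faces. Hence
\[
\sum_ip_i-1=n-1-\frac12\sum_f(k_f-a_f)=\sum_f\frac{a_f-1}{2}.
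\]
Each summand on the right is nonnegative. It is narrow because its terms involve consecutive columns around one cycle.
\end{proof}

\begin{theorem}\label{thm:cert}
For a basic pattern $S$, a certificate of weight $O(n^2)$ can be found in polynomial time.
\end{theorem}

\begin{proof}
If $G(S)$ is the Heawood graph, take $p_i=U_i$. For a row with three entries this is a quadratic polynomial of the required form. Since $n=7$, (C2) follows from Lemma~\ref{lem:signs}(ii).

In the other cases it suffices to certify \emph{some} signing of $G(S)$. After switching rows, that signing is a pattern $S'$. By (C1), (C2) and Lemma~\ref{lem:signs}(ii) we have $S'\in\SP$. Lemma~\ref{lem:signs}(iii) then switches $S'$ to $S$. In particular, Lemma~\ref{lem:planar} settles the planar case.

It remains to follow the construction of Theorem~\ref{thm:rst}. All graphs in it are connected, because the final graph is. We keep the edges that the 4-sums would delete, and delete them only at the end. We show by induction that each graph so obtained has a signing and a certificate such that
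\begin{description}
\item[(a)] every 4-cycle has sign product $-1$;
\item[(b)] the vertices of $H_i$ are the neighbors of row $i$, and $\{j,k\}$ is an edge of $H_i$ whenever $j,i,k$ lie on a 4-cycle.
\end{description}
Property (a) excludes a subgraph $K_{2,3}$, since the sign products of its three 4-cycles multiply to $+1$.

\emph{Planar braces.} Two opposite edges of a 4-cycle extend to a perfect matching, so Theorem~\ref{thm:kast} gives (a). Take the certificate of Lemma~\ref{lem:planar}, and add the chords required by (b) to the cycle $H_i$, with coefficient zero. Suppose that two chords crossed. By planarity their 4-cycles would share their second row as well as row $i$, giving a $K_{2,3}$. So $H_i$ is outerplanar, and its treewidth is at most two.

\emph{Sums.} Let $G_1,G_2$ meet in the 4-cycle $C$, with rows $r,r'$ and columns $j,k$. By (a) we can switch $G_2$ so that the two signings agree on $C$.

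Every 4-cycle of the union lies in $G_1$ or in $G_2$. Otherwise it would have opposite vertices in $G_1-V(C)$ and $G_2-V(C)$. Its other two vertices would then lie on $C$ and have three common neighbors in $G_1$. Hence (a) holds for the union.

Rows outside $C$ keep their $H_i$ and $p_i$. For $i\in\{r,r'\}$, let $u_i=\one[S_{ij}\sigma_j=S_{ik}\sigma_k]$ and put
\[
H_i=H_i^1\cup H_i^2,\qquad p_i=p_i^1+p_i^2-u_i,
\]
where superscripts refer to $G_1$ and $G_2$. The graphs $H_i^1,H_i^2$ meet exactly in the edge $\{j,k\}$. So their union has treewidth at most two, and (b) holds.

If $u_i=0$, then $U_i^1=U_i^2=0$ and $p_i\le0$. If $u_i=1$, then $p_i\le U_i^1+U_i^2-1\le U_i^1U_i^2=U_i$. This proves (C1). By (a) we have $u_r+u_{r'}=1$. Therefore
\[
\sum_ip_i-1=\Big(\sum_ip_i^1-1\Big)+\Big(\sum_ip_i^2-1\Big),
\]
which proves (C2).

There are $O(n)$ planar pieces and sums, and each adds $O(n)$ to the weight.
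\end{proof}

\section{Finding a cut with one query}\label{sec:cut}

In this section and the next we work in the following setting. The pattern $S\in\SP$ is irreducible, has order $n\ge2$, and comes with a certificate of weight $W$. The map $F$ conforms strictly to $S$ and has exactly one zero $x^*$. We are given integers $R$ and $\Delta$ such that $\|x^*\|\le R$ and each $x_j^*$ is a fraction with denominator at most $\Delta$. A \emph{query} at $x$ returns the signs of the coordinates of $F(x)$.

Divide $[-R,R+1)$ into $(2R+1)\Delta^2$ half-open intervals of length $\Delta^{-2}$, called \emph{atoms}. An atom contains at most one fraction with denominator at most $\Delta$. Its \emph{representative} is that fraction, if there is one, and its left endpoint otherwise. The representative can be computed by continued fractions.

Suppose that, for each coordinate $j$, the atoms have been grouped into consecutive intervals numbered $0,\dots,m_j-1$, where $m_j\le m$. We call these intervals \emph{cells}. A cell is \emph{wide} if it has more than one atom. The representative of a cell is that of its first atom. For a vector $c$ of cell numbers, let $\rho(c)$ be the vector of representatives. Let $c^*$ be the vector of the cells that contain $x^*$. If the cell $c_j^*$ is not wide, its representative is $x_j^*$. Put
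\[
\varepsilon=\frac1{4n^2},\qquad \delta=\frac{\varepsilon}{8n}.
\]
A pseudo-distribution on cell vectors is \emph{spread} if $\mu_j(a)\le\delta$ for every $j$ and every wide cell $a$ of coordinate $j$.

\begin{theorem}\label{thm:cut}
Given a rational spread pseudo-distribution $\mu$, one query and time polynomial in $n$, $m$, $W$, $\log(R\Delta)$ and the encoding length of $\mu$ suffice to find either $x^*$ or a function $h$ with
\[
h(c^*)\le0<\E_\mu h.
\]
The function $h$ is a sum of functions of at most three coordinates each. Its encoding length is bounded by a polynomial in $n,m,W$ alone.
\end{theorem}

\begin{proof}
Suppose first that every coordinate $j$ has a cell $a_j$ with $\mu_j(a_j)>1-1/n$. None of these cells is wide. Query $\rho(a)$. If it is not the zero, then $c^*\ne a$, and we take $h(c)=1-\sum_j\one[c_j\ne a_j]$.

Otherwise some coordinate $o$ has no such cell. The cells on one side of a median cell of $\mu_o$ then have total mass at least $1/(2n)$. Hence there is an integer $\theta$ with
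\begin{equation}\label{eq:theta}
\mu_o(c_o<\theta)\ge\frac1{2n},\qquad \mu_o(c_o\ge\theta)\ge\frac1{2n}.
\end{equation}
Choose $v$ for this $o$ by Lemma~\ref{lem:signs}(i).

\medskip
\emph{Step 1: Comparison with thresholds.} For a cell vector $c$ and $\lambda\in(0,1)$, put
\[
\xi_j(c,\lambda)=c_j+\tfrac12+v_j\big(\lambda-\tfrac12\big)\in(c_j,c_j+1).
\]
Let $y\in\prod_j[0,m_j]$ be a vector of thresholds with $y_o=\theta$. Define $\sigma_j(c,\lambda)=+1$ if $\xi_j(c,\lambda)>y_j$, and $\sigma_j(c,\lambda)=-1$ otherwise. For $s\in\{+1,-1\}$ let
\[
h^s_{i,y}(c)=\int_0^1\one[\sigma_i(c,\lambda)=s]\;p_i(\sigma(c,\lambda))\,d\lambda,
\qquad \beta_i^s(y)=\E_\mu h^s_{i,y}.
\]
Each monomial of $p_i$ contributes a term that depends on at most three coordinates of $c$, and on the same coordinates of $y$. Moving $y_j$ by $t$ changes $\sigma_j$ only on a set of values $\lambda$ of measure at most $|t|$. Thus
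\begin{equation}\label{eq:lip}
|\beta_i^s(y)-\beta_i^s(y')|\le6W\|y-y'\|.
\end{equation}

For fixed $\lambda$ and $y$, the sign $\sigma_j$ is a function of $c_j$ alone. So narrow functions of $\sigma$ are narrow functions of $c$. By (C2) and Lemma~\ref{lem:narrow},
\begin{equation}\label{eq:sum}
\sum_i\big(\beta_i^+(y)+\beta_i^-(y)\big)\ge1.
\end{equation}
The function $\one[\sigma_o=s](1-p_o)$ is nonnegative by (C1). It is narrow, as we see by adding $o$ to each bag of a decomposition of $H_o$. Also, $\sigma_o=+1$ exactly when $c_o\ge\theta$. So \eqref{eq:theta} gives
\begin{equation}\label{eq:root}
\beta_o^s(y)\le1-\frac1{2n}\qquad(s=\pm1).
\end{equation}

\medskip
\emph{Step 2: There are $i$ and $y$ with $\beta_i^+(y)\ge\varepsilon$ and $\beta_i^-(y)\ge\varepsilon$.} For $i\ne o$ consider the continuous function
\[
\phi_i(y)=\max(\beta_i^+(y),0)-\max(\beta_i^-(y),0).
\]
If $y_i=0$, then $\sigma_i$ is always $+1$, so $\phi_i\ge0$. If $y_i=m_i$, then $\sigma_i$ is always $-1$, so $\phi_i\le0$. By the Poincar\'e--Miranda theorem, these $n-1$ functions of the $n-1$ free thresholds have a common zero $y$.

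If $\beta_i^s(y)\ge\varepsilon$ for some $i\ne o$ and some $s$, then $\beta_i^+(y)=\beta_i^-(y)$ and we are done. Otherwise \eqref{eq:sum} and \eqref{eq:root} give, for both values of $s$,
\[
\beta_o^s(y)\ge1-2(n-1)\varepsilon-\Big(1-\frac1{2n}\Big)=2\varepsilon.
\]

\medskip
\emph{Step 3: Computing such a pair.} We do not compute the common zero of Step 2. We only need thresholds that are good for one row, and each row can be searched separately.

Let $\Gamma=48n^2W$. By \eqref{eq:lip}, rounding $y$ to multiples of $1/\Gamma$ leaves both values at least $\varepsilon/2$. Each $\beta_i^s$ is a sum of at most $n^2$ terms. Tabulate every term on this grid, and round it down to a multiple of $\varepsilon/(4n^2)$. For some $i$ and some grid point $y$, both rounded sums are at least $\varepsilon/4$.

For a fixed $i$, the terms lie in the bags of a tree decomposition with at most four coordinates per bag. Process this decomposition from the leaves. For each assignment of grid values to a bag, record all pairs of partial sums attainable in its subtree. There are polynomially many assignments. There are also polynomially many pairs, because the partial sums are multiples of $\varepsilon/(4n^2)$ of absolute value at most $W+1$. Trying all $i$, we find in polynomial time a row $i$ and a grid point $y$, with $y_o=\theta$, such that
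\begin{equation}\label{eq:balanced}
\beta_i^+(y)\ge\varepsilon/4,\qquad\beta_i^-(y)\ge\varepsilon/4.
\end{equation}

\medskip
\emph{Step 4: The query.} Choose cells $a_j$ with $a_j\le y_j\le a_j+1$, and query $\rho=\rho(a)$. For $s=\pm1$ define
\[
\Lambda^s=\{\lambda\in(0,1):\ S_{ij}\sigma_j(a,\lambda)=s\text{ for all }j\in N(i)\}.
\]
Each of these sets is an explicit intersection of intervals.

At least one of them is empty. For $i=o$ this holds because $\sigma_o(a,\lambda)$ does not depend on $\lambda$. For $i\ne o$, suppose that $\lambda\in\Lambda^+$ and $\lambda'\in\Lambda^-$. Then
\[
0<S_{ij}\big(\xi_j(a,\lambda)-\xi_j(a,\lambda')\big)=S_{ij}v_j(\lambda-\lambda')\qquad\text{for all }j\in N(i).
\]
This makes row $i$ unanimous for $v$, contrary to the choice of $v$.

If $F_i(\rho)\neq0$, let $s$ be its sign. If $F_i(\rho)=0$, choose $s$ with $\Lambda^s=\emptyset$. Return
\[
h(c)=h^s_{i,y}(c)-\sum_{j:\ a_j\text{ is wide}}\one[c_j=a_j].
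\]
Since $\mu$ is spread, \eqref{eq:balanced} gives $\E_\mu h\ge\varepsilon/4-n\delta>0$. The terms of $h$ take values in $\frac1{4\Gamma}\mathbb Z$ of absolute value at most $W$. This bounds the encoding length.

\medskip
\emph{Step 5: Validity.} Suppose that $h(c^*)>0$. By (C1) we have $h^s_{i,y}\le1$, so $c_j^*=a_j$ can hold only when $a_j$ is not wide. Consequently $x_j^*-\rho_j$ and $c_j^*-a_j$ have the same sign in $\{-1,0,+1\}$, for every $j$.

Moreover $h^s_{i,y}(c^*)>0$. So for some $\lambda$ the vector $\sigma=\sigma(c^*,\lambda)$ has $\sigma_i=s$ and $p_i(\sigma)>0$. By (C1), $S_{ij}\sigma_j=s$ for all $j\in N(i)$. By the choice of $a$, the equality $\sigma_j=+1$ implies $c_j^*\ge a_j$, and $\sigma_j=-1$ implies $c_j^*\le a_j$. Hence
\[
sS_{ij}(x_j^*-\rho_j)\ge0\qquad\text{for all }j\in N(i).
\]
Since $F$ conforms strictly, $sF_i(\rho)\le sF_i(x^*)=0$, and equality requires $c_j^*=a_j$ for all $j\in N(i)$. We chose $s$ with $sF_i(\rho)\ge0$, so equality holds. But then $F_i(\rho)=0$ and $\lambda\in\Lambda^s$, contrary to the choice of $s$.
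\end{proof}

\section{Solving certified systems in polynomial time}\label{sec:core}

The cuts allow us to guess a cell of $x^*$ with a success probability that does not depend on the number of cells.

\begin{lemma}\label{lem:guess}
In time polynomial in $n,m,W$ and $\log(R\Delta)$, one can find either $x^*$ or a probability distribution $\pi$ on the pairs $(j,a)$, where $a$ is a wide cell of coordinate $j$, such that
\[
\sum_j\pi(j,c_j^*)\ge\delta.
\]
Here $\pi$ is taken to be zero on the other cells. Its encoding length is polynomial in $n,m,W$.
\end{lemma}

\begin{proof}
Consider the polytope of spread pseudo-distributions that satisfy $\E_\mu h\le0$ for all the functions $h$ that Theorem~\ref{thm:cut} can return. Its inequalities have polynomial encoding length. Run the ellipsoid method \cite[Chapter 6]{gls} on it. A point that is not a spread pseudo-distribution violates an explicit constraint. To every other point we apply Theorem~\ref{thm:cut}, and we stop if $x^*$ is found.

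No point is ever accepted. So, unless we stop, the method declares infeasibility after polynomially many steps. The same run is valid for the polytope defined by the explicit constraints and the cuts actually returned. That polytope is therefore empty.

Let $\mathcal Q$ be the polytope of \emph{all} pseudo-distributions that satisfy the returned cuts. It contains the point mass at $c^*$. Each of its members gives mass more than $\delta$ to some wide cell. By the minimax theorem there is a distribution $\pi$ on wide cells with
\[
\sum_{j,a}\pi(j,a)\,\mu_j(a)\ge\delta\qquad\text{for all }\mu\in\mathcal Q.
\]
We find $\pi$ by linear programming. Applying this inequality to the point mass at $c^*$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:core}
In the setting of Section~\ref{sec:cut}, the zero $x^*$ can be found deterministically in time polynomial in $n$, $W$ and $\log(R\Delta)$. All queries have coordinates of absolute value at most $R+1$ and denominator at most $\Delta^2$.
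\end{theorem}

\begin{proof}
For each coordinate $j$ we maintain a weight $\omega_j(\alpha)$ on each atom $\alpha$, initially $1$. Let $\Omega_j$ be the total weight in coordinate $j$, and let $K=4/\delta=128n^3$. Repeat the following round.
\begin{enumerate}
\item In each coordinate, form cells from left to right. A cell is the longest available interval of atoms with weight at most $\Omega_j/K$, or the next single atom if that atom is heavier.
\item Apply Lemma~\ref{lem:guess}, and stop if it returns $x^*$.
\item For each $j$ and each cell $a$, multiply the weights of the atoms in $a$ by $1+\pi(j,a)$.
\end{enumerate}
Two consecutive cells weigh more than $\Omega_j/K$, so we may take $m=2K+1$. Each wide cell weighs at most $\Omega_j/K$.

Let $\alpha_j^*$ be the atom containing $x_j^*$, and consider
\[
\Phi=\sum_j\ln\omega_j(\alpha_j^*)-\sum_j\ln\Omega_j\le0.
\]
Since $\ln(1+t)\ge t/2$ on $[0,1]$, a round increases the first sum by at least $\delta/2$. It increases the second by at most $\sum_{j,a}\pi(j,a)/K=\delta/4$. Initially $\Phi=-n\ln((2R+1)\Delta^2)$. Hence the algorithm completes at most $(4n/\delta)\ln((2R+1)\Delta^2)$ rounds before it stops.

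After $t$ rounds, each $\omega_j$ is a step function with $O(tK+1)$ steps. Its values are products of $t$ rationals, each of length polynomial in $n$ and $W$. So the weights and the cells can be computed exactly in polynomial time. All queries are vectors of representatives, which gives the last assertion.
\end{proof}

\section{Reducing arbitrary patterns to basic patterns}\label{sec:reduce}

We now eliminate variables until a basic pattern remains. The elimination is a form of the tight cut decomposition of matching theory \cite{lo}, arranged so that the eliminated subsystems are small.

Let $S\in\SP$ be irreducible, let $D=D(S)$, and let $Z\subseteq[n]$. A \emph{$Z$-path} is a path of $D$ between two distinct vertices of $Z$ with no interior vertex in $Z$. The signed digraph $D_Z$ on $Z$ has an arc $j\to i$ of sign $s$ whenever there is a $Z$-path of sign $s$ from $j$ to $i$. It is strongly connected. So if it has no positive cycle, it has no parallel arcs of opposite signs. In that case $D_Z=D(S^Z)$ for a pattern $S^Z\in\SP$, which we can compute by finding one $Z$-path for each ordered pair.

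\begin{lemma}\label{lem:torso}
If $n\ge2$, one can find in polynomial time a set $Z$ such that $D_Z$ has no positive cycle, $S^Z$ is basic, and each strong component of $D-Z$ has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Start with $Z=[n]$. We maintain that $|Z|\ge2$, that $D_Z$ has no positive cycle, and that the bound on the components holds. If $D_Z$ is strongly 2-connected we are done. Otherwise there is a partition $Z=X\cup Y\cup\{u\}$, with $X$ and $Y$ nonempty, such that $D_Z$ has no arc from $Y$ to $X$. We show that $Z$ can be replaced by $Z\setminus X$ or by $Z\setminus Y$.

Neither replacement creates a positive cycle. An arc of $D_{Z\setminus X}$ comes from a path of $D_Z$ of the same sign with interior in $X$. If the interior is nonempty, the path starts at $u$. A cycle has at most one arc leaving $u$. So every cycle of $D_{Z\setminus X}$ expands to a cycle of $D_Z$ of the same sign. For $Z\setminus Y$ the argument is the same, with paths that end at $u$.

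Suppose that both replacements produce a strong component with more than $n/2$ vertices. The first such component contains a vertex of $X$ and the second a vertex of $Y$, since the components of $D-Z$ are small. The two components intersect, and both avoid $u$. So $D-u$ has a walk from $Y$ to $X$. This walk contains a $Z$-path from $Y$ to $X$, a contradiction.
\end{proof}

Write $\bar Z=[n]\setminus Z$. Given values $w\in\R^Z$, let $x(w)$ be their unique extension that satisfies the equations in $\bar Z$, as in Lemma~\ref{lem:zero}(ii). Define $F^Z(w)=(F_i(x(w)))_{i\in Z}$. The only zero of $F^Z$ is the restriction of $x^*$ to $Z$.

\begin{lemma}\label{lem:schur}
If the $(L,B)$-map $F$ conforms strictly to $S$, and $D_Z$ has no positive cycle, then $F^Z$ conforms strictly to $S^Z$.
\end{lemma}

\begin{proof}
Let $A$ be a secant matrix of $F$ between $x(w)$ and $x(w')$. Its sign pattern is exactly $S$, so its principal minors are positive. We have $F^Z(w')-F^Z(w)=\hat A(w'-w)$, where $\hat A$ is the Schur complement of $A_{\bar Z}$ in $A$.

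The diagonal entries of $\hat A$ are ratios of principal minors, and so are positive. For $i\ne j$, expanding the bordered determinant that defines $\hat A_{ij}$ gives
\[
\hat A_{ij}=-\sum_{P}\ \prod_{(k\to l)\in P}(-A_{lk})\ \frac{\det A_{\bar Z\setminus V(P)}}{\det A_{\bar Z}},
\]
where $P$ ranges over the $Z$-paths from $j$ to $i$. Each product has the sign of its path, which is $-S^Z_{ij}$. Hence $\hat A$ has sign pattern exactly $S^Z$. Now let $w$ and $w'$ differ in one coordinate.
\end{proof}

\begin{theorem}\label{thm:general}
Let $F$ be an $(L,B)$-map that conforms to a given pattern $S\in\SP$ and is accessible through an evaluation oracle. Its zero can be computed exactly and deterministically
\begin{description}
\item[(i)] in time $(n+L+B)^{O(\log n)}$;
\item[(ii)] in time polynomial in $n+L+B$, if each irreducible diagonal block of $S$ is basic or has order one.
\end{description}
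\end{theorem}

\begin{proof}
\emph{Strictness.} Put $T=8n\Delta^42^B$ and $\tilde F(x)=TF(x)+Sx$. This map conforms strictly to $S$, and its parameters are polynomial in $n+L+B$. By Lemma~\ref{lem:zero}(i), its zero $\tilde x$ satisfies $\|\tilde x-x^*\|\le(n\Delta/T)\|\tilde x\|$. Hence $\|\tilde x\|\le2\|x^*\|$, and so $\|\tilde x-x^*\|\le1/(4\Delta^2)$. Continued fractions recover $x^*$ from $\tilde x$. We may therefore assume that $F$ itself conforms strictly. From now on $n$, $L$ and $\Delta$ refer to this strict map, and they stay fixed in the recursion.

\medskip
\emph{The algorithm.} Process the strong components of $D(S)$ in topological order, with the variables of earlier components fixed at their computed values.
\begin{enumerate}
\item Solve a component with one vertex by bisection and continued fractions.
\item Solve a basic component by Theorems \ref{thm:cert} and \ref{thm:core}.
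\item For any other component, find $Z$ by Lemma~\ref{lem:torso}. By Lemma~\ref{lem:schur}, Theorems \ref{thm:cert} and \ref{thm:core} apply to $F^Z$. Answer a query at $w$ by computing $x(w)$ recursively and evaluating $F$ there. When the zero of $F^Z$ has been found, one more recursive call extends it to the component.
\end{enumerate}
The bounds $R$ and $\Delta$ come from Lemma~\ref{lem:zero}(iii). By Lemma~\ref{lem:torso}, the largest component size at least halves at each level. So the recursion has depth $O(\log n)$.

\medskip
\emph{Sizes of numbers.} Suppose that we fix some variables of an $(L,B')$-map at rationals of absolute value at most $R'$ with common denominator $Q$. Multiply the remaining variables and equations by $Q$. This does not change the linear coefficients. The constant terms become integers of absolute value at most $Q(2^{B'}+n2^LR')$.

The values we fix are either part of the zero of the current map, or a query from Theorem~\ref{thm:core}. In both cases $R'\le2^{B'}\Delta+1$ and $Q\le\Delta^{2n}$. Thus each level \emph{adds} a polynomial in $n$ and $L$ to $B'$. Every subproblem therefore has parameters polynomial in $n+L+B$. An evaluation of its map costs one evaluation of $F$ at a point of polynomial length.

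Each call thus performs polynomial work and makes polynomially many recursive calls. This proves (i). Under the hypothesis of (ii), the third case never occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply $M$ and $q$ by a common denominator, and apply Theorem~\ref{thm:general} to the map \eqref{eq:lcpmap}.
\end{proof}

\section{Extensions}\label{sec:ext}

The algorithm does not depend on the number of affine pieces. This lets us treat general nonlinear maps.

Let $f:[0,1]^n\to[0,1]^n$. We say that $f$ has \emph{no positive feedback}, with pattern $S\in\SP$, if $-S_{ij}f_i$ is nondecreasing in $x_j$ for all $i,j$, and $f_i$ does not depend on $x_j$ when $S_{ij}=0$. In other words, every dependence is monotone and every cycle of dependences is negative. We assume an oracle that returns $\lfloor2^kf(x)\rfloor$ for a given integer $k$ and rational $x$.

\begin{corollary}\label{cor:brouwer}
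Let $f$ have no positive feedback, with a given pattern $S$, and Lipschitz constant at most $2^L$. A point within distance $2^{-L}$ of its unique fixed point can be computed deterministically in time $(n+L)^{O(\log n)}$. The time is polynomial if $S$ is as in Theorem~\ref{thm:general}(ii).
\end{corollary}

\begin{proof}
A fixed point $x^*$ exists by Brouwer's theorem. The secant argument of Lemma~\ref{lem:zero}(i), applied to $x-f(x)$ on the cube, gives
\begin{equation}\label{eq:errorbound}
\|x-x^*\|\le n!\,(2^L+1)^{n-1}\|x-f(x)\|.
\end{equation}
In particular $x^*$ is unique.

Define $g=2^{-k}\lfloor2^kf\rfloor$ on the grid of mesh $2^{-k}$. Interpolate $g$ affinely on the standard (Freudenthal--Kuhn) triangulation, and extend it to $\R^n$ by projecting onto the cube. On each simplex, $\partial g_i/\partial x_j$ is a difference quotient along a grid edge in direction $j$. It is an integer of absolute value at most $2^L$, and it is either zero or has sign $-S_{ij}$. So $2^k(x-g(x))$ conforms to $S$ and is an $(L',B')$-map with $L',B'=O(k+L+\log n)$.

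Compute its zero $\hat x$ by Theorem~\ref{thm:general}. Then $\hat x=g(\hat x)$ lies in the cube, and $\|\hat x-f(\hat x)\|\le2^{-k}(2^L+1)$. By \eqref{eq:errorbound}, some $k=O(n(L+\log n))$ gives the required accuracy.
\end{proof}

\noindent{\bf Remark.} Without a restriction on feedback, finding an approximate fixed point is PPAD-complete already for $n=2$ \cite{cd}, and it requires a number of queries exponential in the number of digits \cite{hpv}.

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The class $\SP$ is the largest subclass of $\PP$ that can be described by the signs of the entries. Membership in it can be tested in polynomial time \cite{rst}. So Theorem~\ref{thm:main} needs neither a promise nor the certificates of non-membership used in \cite{av}.

\item The handicap bounds of \cite{kmny,mvv,nv} do not yield Theorem~\ref{thm:main}. For example, let $M$ have order three, with $M_{ii}=1$, $M_{i,i+1}=t>0$ (indices modulo three), and zeros elsewhere. Then $M\in\SP$. Any positive row multipliers satisfy $d_i\ge d_{i+1}$ for some $i$. For the vector with $x_i=t/2$, $x_{i+1}=-1$ and $x_{i+2}=0$, the nonzero products $d_jx_j(Mx)_j$ are $-d_it^2/4$ and $d_{i+1}$. Thus $1+4\kappa\ge t^2/4$ under every row scaling. The same holds for every matrix that has $M$ as a principal submatrix. Basic patterns also include grids, so they have unbounded treewidth.

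\item The polynomial in Theorem~\ref{thm:core} has a large degree, and we have not tried to reduce it. The algorithm is not strongly polynomial.

\item The exponent $O(\log n)$ comes only from the nested eliminations of Section~\ref{sec:reduce}. We do not know whether all of $\SP$ can be solved in polynomial time.

\item The general P-matrix problem remains open. Our method needs a short, checkable proof of uniqueness. Since recognizing $\PP$ is coNP-complete \cite{co}, such proofs cannot exist for all P-matrices unless $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}

\end{document}
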